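\documentclass[leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cnstr}[thm]{Construction}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\App}{App}
\DeclareMathOperator{\Pres}{Pres}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Cat}{\mathrm{Cat}_\infty}
\newcommand{\Top}{\mathrm{Top}_\infty}
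\newcommand{\Cx}{\mathrm{Cx}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\wt}{\widetilde}

\title{Exodromy for arbitrary $\infty$-topoi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every $\infty$-topos is a cofiltered limit of $\infty$-topoi $\Fun(\Pi,\sS)$, where $\Pi$ is a stratified homotopy type with contractible strata and the transition maps are induced by functors. Our main result is that such presentations also account for all geometric morphisms and their higher homotopies: the $\infty$-category of $\infty$-topoi is a localization of the $\infty$-category of pro-stratified homotopy types. As an application, the stratified shape is a fully faithful invariant of $\infty$-topoi. This gives a form of the $\infty$-categorical Hochster duality of Barwick--Glasman--Haine with no coherence, boundedness or completeness hypothesis. The proof exhibits a given $\infty$-topos as the part at infinity of a system of infinitely iterated recollements.
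\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A stratification turns sheaf theory into the representation theory of an $\infty$-category. In topology this takes the form of an equivalence
\[ \mathrm{Shv}^{P}(T) \simeq \Fun(\mathrm{Exit}_P(T), \sS) \]
between constructible sheaves of spaces on a suitable $P$-stratified space $T$ and representations of its exit-path $\infty$-category \cite[\S A.9]{HA}. In algebraic geometry it takes the form of an equivalence
\[ X_{\text{\'et}} \simeq \lim_i \Fun(\Pi_i, \sS) \]
between the \'etale $\infty$-topos of a qcqs scheme and the limit over an inverse system of $\pi$-finite stratified homotopy types \cite{BGH}. The second equivalence recovers all sheaves, and so the $\infty$-topos itself.

Two general theorems describe $\infty$-topoi in such terms. The $\infty$-categorical Hochster duality of Barwick--Glasman--Haine \cite[\S 9]{BGH} identifies profinite stratified homotopy types with the \emph{spectral} $\infty$-topoi, which are in particular bounded and coherent. Shah's reconstruction theorem \cite[Thm.~B]{Shah} identifies $\infty$-topoi stratified over a finite poset with lax diagrams of their strata. The first reduces an $\infty$-topos all the way to homotopy theory, but applies to a special class. The second applies to every $\infty$-topos, but the strata it produces are again arbitrary $\infty$-topoi. This leaves the following question.

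\begin{problem} \label{problem}
Which $\infty$-topoi are limits of stratified homotopy types, and how much do such descriptions remember about geometric morphisms?
\end{problem}

We will show that all of them are, and that nothing is lost. A small class of stratified homotopy types suffices.

\begin{dfn}[Definition \ref{dfn:complex}]
A small $\infty$-category $C$ is a \emph{stratified complex} if, for every object $x$, the space $\Map(x,x)$ is contractible, every space $\Map(c,x)$ is finite, and $\Map(c,x)$ is empty for all but finitely many equivalence classes of objects $c$.
\end{dfn}

The face poset of a regular CW complex is an example. For a small $\infty$-category $A$, write $\wt{A} = \Fun(A,\sS)$. A functor $t: A \to A'$ induces a geometric morphism $t_*: \wt{A} \to \wt{A}'$. We thereby obtain the \emph{realization} functor
\[ |-| : \Pro(\Cat) \to \Top, \qquad \{ \Pi_i \} \mapsto \lim_i \wt{\Pi}_i . \]
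A map of pro-objects is a \emph{weak equivalence} if its realization is an equivalence.

\begin{thmx}[Corollary \ref{cor:existence}] \label{thmA}
For every $\infty$-topos $\sX$ there is an inverse system $\{\Pi_i\}$ of stratified complexes, indexed by a directed set, such that
\[ \sX \simeq \lim_i \Fun(\Pi_i, \sS). \]
For every presentable $\infty$-category $\sE$, the $\infty$-category $\sX \otimes \sE$ of $\sE$-valued sheaves is then the limit of the $\Fun(\Pi_i,\sE)$ along right Kan extension.
\end{thmx}

Each $\wt{A}$ is Postnikov complete and has enough points, whereas $\sX$ is arbitrary. The following example shows how the limit can be so much wilder than its terms.

\begin{exm} \label{exm:spectra}
Let $\Pi_n$ be the $\infty$-category with a zero object and objects $m \geq n$ that is freely generated, as a category enriched in pointed spaces, by maps $S^1 \to \Map(m,m+1)$. An object of $\wt{\Pi}_n$ is a space together with a sequential prespectrum parametrized over it, starting in level $n$. The direct image along $\Pi_{n+1} \subset \Pi_n$ inserts a fiberwise loop space in level $n$. Hence $\lim_n \wt{\Pi}_n$ is the $\infty$-topos of parametrized spectra \cite{Hoyois}, which is not hypercomplete.
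\end{exm}

Our main result answers the second half of Problem \ref{problem}. Let $\sC \subset \Cat$ be any full subcategory containing the stratified complexes. One may take the stratified complexes themselves, all stratified homotopy types (that is, $\infty$-categories admitting a conservative functor to a poset), or all of $\Cat$. Let $\Pres(\sX)$ be the $\infty$-category of \emph{presentations} of $\sX$, namely objects $\Pi \in \Pro(\sC)$ with an equivalence $\sX \simeq |\Pi|$.

\begin{thmx}[Theorem \ref{thm:main}] \label{thmB}
Let $W$ be the class of weak equivalences in $\Pro(\sC)$.
\begin{enumerate}
\item Realization induces an equivalence of $\infty$-categories
\[ \Pro(\sC)[W^{-1}] \xrightarrow{\ \simeq\ } \Top . \]
\item For every $\infty$-topos $\sX$, the $\infty$-category $\Pres(\sX)$ is weakly contractible, and for every $\Pi' \in \Pro(\sC)$ realization induces an equivalence
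\[ \colim_{\Pi \in \Pres(\sX)^{\op}} \Map_{\Pro(\sC)}(\Pi,\Pi') \xrightarrow{\ \simeq\ } \Map_{\Top}(\sX, |\Pi'|). \]
\item Define the \emph{stratified shape} of $\sX$ to be the functor $A \mapsto \Map_{\Top}(\sX,\wt{A})$ on $\sC$. Then the stratified shape is fully faithful: geometric morphisms $\sX \to \sY$ are the same as natural transformations from the stratified shape of $\sY$ to that of $\sX$.
\end{enumerate}
\end{thmx}

\begin{rem}
Weak equivalences cannot be avoided. Mapping spaces in $\Pro(\Cat)$ are small, whereas the space of points of the object classifier is large. For a concrete example, the tails $\{\NN_{\geq n}\}_n$ realize to $\sS$, but this pro-object receives no map from the terminal $\infty$-category. Part (2) says that the remedy is the one familiar from Verdier's hypercovering theorem: refine the source. We define $W$ by means of realization and do not give a separate combinatorial description of it.
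\end{rem}

\begin{rem}
The restriction of the stratified shape to $\infty$-groupoids is the usual shape \cite[\S 7.1.6]{HTT}, which cannot tell a point from an interval. By part (3), everything the shape forgets is recovered once noninvertible morphisms are allowed.
\end{rem}

\begin{rem}
We explain the strategy. Suppose $\sX \subset \wt{C}$ is a subtopos with localization functor $L$. Glue infinitely many copies of $\wt{C}$ along $L$, obtaining the right-lax limit whose objects are sequences $(F_m \to LF_{m+1})_{m \geq 0}$. It is stratified over $\NN$. In contrast to the finite stratifications of \cite{Shah}, the open tails have a nonempty intersection that meets no stratum. This intersection consists of the sequences whose structure maps are equivalences, so it is $\sX$.

The right-lax limit is not of the form $\wt{A}$, because $L$ does not preserve infinite limits. We therefore replace $L$ by limit-preserving approximations, chosen independently at each level. Theorem \ref{thm:subtopos} shows that the limit over all choices and all tails is still $\sX$, provided there are enough approximations satisfying a finiteness condition. Proposition \ref{prp:enough} arranges this by changing $C$. Carrying out both steps for a whole diagram at once (Theorem \ref{thm:diagram}) gives Theorem \ref{thmB}.
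\end{rem}

\subsection{What's new in this paper}

The exodromy theorems known to us assume either local triviality along the strata \cite{HA,PT,HPT} or coherence \cite{BGH,MY,vDdB}. Limits of $\infty$-topoi associated with $\infty$-groupoids are studied in \cite{HoyoisGalois}; for recent work on shapes and inverse limits see \cite{Lehner}. Theorems \ref{thmA} and \ref{thmB} assume nothing about the $\infty$-topos. As far as we know, Theorem \ref{thmA} is new even for ordinary topoi (Corollary \ref{cor:classical}). It is analogous to the existence of polyhedral resolutions in shape theory \cite{MS}.

Several ingredients are borrowed. The description of iterated recollements as right-lax limits comes from \cite{AMGR,Shah}, and the fact that gluing along a limit-preserving functor produces presheaf topoi goes back to \cite{CJ}. Construction \ref{cnstr:cover} is a relative form of Deligne's replacement of a filtered category by a directed set, cf.\ \cite[Prop.~5.3.1.16]{HTT}. Lemma \ref{lem:wave} is modeled on the shift argument for prespectra. The criterion we use to recognize a localization is Hinich's \cite{Hinich}, in the $\infty$-categorical form supplied by \cite{MG}.

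\subsection{Conventions}

The morphisms of $\Top$ are the direct images. Small cofiltered limits in $\Top$ exist and are computed on underlying $\infty$-categories \cite[Thm.~6.3.3.1]{HTT}. An \emph{embedding} is a geometric morphism with fully faithful direct image; embeddings are monomorphisms in $\Top$. Pro-objects have small indexing categories. Localizations and classifying spaces of large $\infty$-categories are formed in a larger universe.

We write $h^a = \Map(a,-) \in \wt{A}$, and $t_! \dashv t^* \dashv t_*$ for the functors induced by $t: A \to A'$. A \emph{filler} of a commutative square is a diagonal together with compatible homotopies. A map of spaces is an equivalence if and only if every square into it from a map $S^{k-1} \to *$, $k \geq 0$, has a filler.

\section{Stratified complexes}

In this section we introduce the $\infty$-categories from which our presentations are built, and show that every small $\infty$-category is covered by one of them.

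\begin{dfn} \label{dfn:complex}
A small $\infty$-category $C$ is a \emph{stratified complex} if for every $x \in C$:
\begin{enumerate}
\item the space $\Map(x,x)$ is contractible;
\item the spaces $\Map(c,x)$ are finite, and are empty for all but finitely many equivalence classes of objects $c$.
\end{enumerate}
Let $\Cx \subset \Cat$ be the full subcategory on the stratified complexes.
\end{dfn}

The equivalence classes of objects of such a $C$ form a down-finite poset, and the functor from $C$ to this poset is conservative with contractible fibers. Thus $C$ is a stratified homotopy type with contractible strata.

\begin{rec} \label{rec:bimodule}
A \emph{bimodule} from $C$ to $C'$ is a functor $K: C^{\op} \times C' \to \sS$. It is the same as a colimit-preserving functor $K: \wt{C} \to \wt{C}'$, with $Kh^c = K(c,-)$. It is also the same as an $\infty$-category $M \to [1]$ with fibers $C$ and $C'$, the \emph{collage} of $K$, in which $\Map_M(c,x) = K(c,x)$ \cite{AF}. To extend functors $u: C \to E$ and $u': C' \to E$ over $M$ is to give a map $K \to \Map_E(u-,u'-)$. In particular, $\wt{M}$ is the $\infty$-category of triples $(F_0, F_1, KF_0 \to F_1)$. This is the recollement with closed part $\wt{C}$ and open part $\wt{C}'$ whose gluing functor is the right adjoint of $K$ \cite[\S 2]{Shah}. The identity functor of $\wt{C}$ is the bimodule $\Map_C$, with collage $C \times [1]$.
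\end{rec}

\begin{obs} \label{obs:finite}
Let $C$ be a stratified complex. Call a presheaf $C^{\op} \to \sS$ \emph{finite} if it lies in the closure of the representables under finite colimits. Its values are then finite spaces, almost all empty. Call $F \in \wt{C}$ \emph{pointwise finite} if its values are finite spaces; for instance, every $h^c$ is pointwise finite. Call a bimodule $K$ from $C$ to $C$ \emph{finite} if the presheaf $K(-,x)$ is finite for every $x$.

The space $(KF)(x)$ is the colimit of $F$ weighted by $K(-,x)$. Hence a finite bimodule preserves pointwise finite objects. For the same reason, a composite of finite bimodules is finite.
\end{obs}

\subsection{Filtered covers}

\begin{dfn}
A functor $u: C \to E$ is a \emph{filtered cover} if, for every finite simplicial set $J$, every commutative square
\[ \begin{tikzcd}
J \ar{r} \ar{d} & C \ar{d}{u} \\
J^{\rhd} \ar{r} & E
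\end{tikzcd} \]
in $\Cat$ has a filler.
\end{dfn}

\begin{lem} \label{lem:cover}
Filtered covers are stable under composition and base change. Let $u: C \to E$ be a filtered cover.
\begin{enumerate}
\item Each fiber $C_e$ is filtered, and $(u_!F)(e) \simeq \colim_{C_e} F$ for $F \in \wt{C}$.
\item The functor $u_!$ is left exact, and the counit $u_!u^* \to \mathrm{id}$ is an equivalence.
\item For $t: E' \to E$, let $u': C \times_E E' \to E'$ and $t': C \times_E E' \to C$ be the projections. Then the canonical map $u'_! t'^* \to t^* u_!$ is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
The stability properties hold for any class defined by a lifting property. The fiber $C_e$ is the full subcategory of $C_{/e} = C \times_E E_{/e}$ on those objects whose map to $e$ is an equivalence. The definition says that every finite diagram $J \to C_{/e}$ extends to $J^{\rhd}$ with cone point in $C_e$. So $C_e$ is filtered. Applying the same property to diagrams indexed by $J^{\lhd}$ shows that $(C_e)_{y/}$ is filtered for every $y \in C_{/e}$. Therefore $C_e$ is cofinal in $C_{/e}$ \cite[Thm.~4.1.3.1]{HTT}, which proves (1). Statements (2) and (3) follow from the formula in (1), since filtered colimits of spaces are left exact and filtered $\infty$-categories are weakly contractible.
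\end{proof}

\begin{cnstr} \label{cnstr:cover}
Let $E$ be a small $\infty$-category. Let $\kappa$ be an infinite cardinal that bounds the number of equivalence classes of objects of $E$ and the cardinalities of all homotopy sets of its mapping spaces. We define stratified complexes $C_0 \subset C_1 \subset \cdots$ with compatible functors $u: C_m \to E$, starting from $C_0 = \emptyset$.

Given $C_m$, choose a set $T_m$ of representatives for the equivalence classes of triples $(\partial, e, \gamma)$, where $\partial$ is a finite presheaf on $C_m$, $e \in E$, and $\gamma: \partial \to \Map_E(u-,e)$. Let $C_{m+1}$ be the collage of the bimodule from $C_m$ to the set $T_m \times \kappa$ whose value at $((\partial,e,\gamma),l)$ is $\partial$. Extend $u$ using $e$ and $\gamma$. We call $l \in \kappa$ the \emph{label} of the new object. Let $C = \bigcup_m C_m$.
\end{cnstr}

\begin{prp} \label{prp:cover}
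In Construction \ref{cnstr:cover}, $C$ is a stratified complex with at most $\kappa$ objects up to equivalence, and $u: C \to E$ is a filtered cover. Objects with different labels are inequivalent. For every $x \in C$ and $l \in \kappa$ there is a morphism $x \to x'$ such that $x'$ has label $l$ and $u(x) \to u(x')$ is an equivalence.
\end{prp}
\begin{proof}
An object attached along $\partial$ has contractible endomorphism space, and its other incoming mapping spaces are the values of $\partial$. So $C$ is a stratified complex, and distinct attached objects are inequivalent. If $C_m$ has at most $\kappa$ objects, then there are at most $\kappa$ finite presheaves on it and at most $\kappa$ triples, so the same bound holds for $C_{m+1}$.

A finite diagram $c_\bullet: J \to C$ lands in some $C_m$. Let $\partial = \colim_j \Map_{C_m}(-,c_j)$. A cocone on $uc_\bullet$ with vertex $e$ is a map $\gamma: \partial \to \Map_E(u-,e)$, and a cocone on $c_\bullet$ with vertex $x'$ is a map $\partial \to \Map_C(-,x')|_{C_m}$. If $x'$ is attached for the triple $(\partial,e,\gamma)$, with any label, then the identity of $\partial$ is a cocone lifting the given one. Hence $u$ is a filtered cover. The last assertion is the case $J = *$, $e = u(x)$.
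\end{proof}

\section{Subtopoi and right-lax limits}

Throughout this section, $C$ is a stratified complex and $\sX \subset \wt{C}$ is an embedding with inverse image $L: \wt{C} \to \sX$. A \emph{local equivalence} is a map inverted by $L$. Local equivalences are stable under colimits, finite limits and base change. We construct an inverse system of stratified complexes over $C$ whose realization is $\sX$, assuming a finiteness condition that will be arranged in the next section.

\subsection{Approximations}

\begin{dfn}
An \emph{approximation} is a bimodule $K$ from $C$ to $C$ with a map $\epsilon: K \to \Map_C$ such that $Kh^c \to h^c$ is a local equivalence for every $c$. Let $\App(C)$ be the full subcategory of $\Fun(C^{\op} \times C,\sS)_{/\Map_C}$ on the approximations.
\end{dfn}

For an approximation $K$, the map $\epsilon: KF \to F$ is a local equivalence for every $F \in \wt{C}$. The $\infty$-category $\App(C)$ is closed under finite limits. Passing to collages, we also regard it as a full subcategory of $(\Cat)_{/C \times [1]}$.

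\begin{lem} \label{lem:filler}
Let $K$ be an approximation, $P' \to P$ a map of pointwise finite objects of $\wt{C}$, and $G' \to G$ a local equivalence. For every commutative square
\[ \begin{tikzcd}
KP' \ar{r} \ar{d} & G' \ar{d} \\
KP \ar{r} & G
\end{tikzcd} \]
there is a map of approximations $K' \to K$ such that the square obtained by restricting along $K' \to K$ has a filler.
\end{lem}
\begin{proof}
The functor $K \mapsto KP$ from bimodules to $\wt{C}$ has a right adjoint $G \mapsto [P,G]$, where $[P,G](c,x) = G(x)^{P(c)}$. The square is thus a map from $K$ to the target of
\[ [P,G'] \to [P',G'] \times_{[P',G]} [P,G]. \]
Let $K' \to K$ be the base change of this map. The restricted square has a filler by construction. For fixed $c$, the displayed map is
\[ G'^{P(c)} \to G'^{P'(c)} \times_{G^{P'(c)}} G^{P(c)}. \]
It is a local equivalence, because $L$ is left exact, $P(c)$ and $P'(c)$ are finite, and $LG' \simeq LG$. Hence $K'h^c \to Kh^c$ is a local equivalence, and $K'$ is an approximation.
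\end{proof}

\begin{dfn} \label{dfn:exhaustive}
An \emph{exhaustive system} is a functor $I \to \App(C)$, $i \mapsto K_i$, such that:
\begin{enumerate}
\item $I$ is small and cofiltered, and every $K_i$ is finite;
\item for every $i \in I$ and every map of approximations $K' \to K_i$, there is a morphism $j \to i$ such that $K_j \to K_i$ factors through $K'$.
\end{enumerate}
\end{dfn}

For the rest of the section we fix an exhaustive system.

\subsection{Towers of recollements}

\begin{cnstr} \label{cnstr:tower}
Let $M_i \to C \times [1]$ be the collage of $K_i$, and let $\Lambda = I^{\NN} \times \NN^{\op}$, which is cofiltered. For $\alpha = ((i_m)_m, n) \in \Lambda$, define
\[ D_\alpha = M_{i_n} \sqcup_C M_{i_{n+1}} \sqcup_C M_{i_{n+2}} \sqcup_C \cdots, \]
where the fiber over $1$ of each term is glued to the fiber over $0$ of the next. This is a functor $\Lambda \to (\Cat)_{/C}$. We write $e_\alpha: D_\alpha \to C$ for the structure map, and $t: D_\beta \to D_\alpha$ for the functor induced by a morphism $\beta \to \alpha$.
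\end{cnstr}

\begin{obs} \label{obs:tower}
By Recollection \ref{rec:bimodule}, $\wt{D}_\alpha = \wt{M}_{i_n} \times_{\wt{C}} \wt{M}_{i_{n+1}} \times_{\wt{C}} \cdots$ is the $\infty$-category of sequences $F = (F_m)_{m \geq n}$ in $\wt{C}$ with maps $K_{i_m}F_m \to F_{m+1}$. In other words, it is the right-lax limit of the tower formed by the right adjoints of the $K_{i_m}$. We call $F_m$ the \emph{$m$th level} of $F$. The functor $t^*$ discards finitely many levels and restricts the structure maps. The object $e_\alpha^*A$ is the constant sequence with structure maps $\epsilon$.

The objects of $D_\alpha$ are pairs $(m,c)$ with $m \geq n$ and $c \in C$. Evaluation at $(m,c)$ is corepresented by the free sequence
\[ h^{(m,c)} = (\emptyset, \ldots, \emptyset,\ h^c,\ K_{i_m}h^c,\ K_{i_{m+1}}K_{i_m}h^c,\ \ldots), \]
with $h^c$ in level $m$. This computes the mapping spaces of $D_\alpha$, and Observation \ref{obs:finite} shows that $D_\alpha$ is a stratified complex. Moreover, in every level $\geq m$ the canonical map $h^{(m,c)} \to e_\alpha^*h^c$ is a local equivalence between pointwise finite objects.
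\end{obs}

The next lemma is the heart of the argument. After refining the approximations, a levelwise local equivalence can be carried out one level at a time.

\begin{lem} \label{lem:wave}
Let $\alpha = ((i_m),n)$, and let $w: F' \to F$ be a map in $\wt{D}_\alpha$ that is a local equivalence between pointwise finite objects in every level. Then there is a morphism $\beta = ((j_m),n) \to \alpha$ such that $t^*w$ is the composite of a sequence
\[ t^*F' = F^{(n)} \to F^{(n+1)} \to \cdots \to \colim_m F^{(m)} = t^*F \]
in which $F^{(m)} \to F^{(m+1)}$ is an equivalence in every level other than $m$.
\end{lem}
\begin{proof}
For each $l \geq n$, the map $w$ includes a square
\[ \begin{tikzcd}
K_{i_l}F'_l \ar{r} \ar{d} & F'_{l+1} \ar{d}{w_{l+1}} \\
K_{i_l}F_l \ar{r} & F_{l+1}.
\end{tikzcd} \]
By Lemma \ref{lem:filler} and Definition \ref{dfn:exhaustive}(2), it acquires a filler after restriction along some $j_l \to i_l$. These choices are independent of one another. Together with $j_l = i_l$ for $l<n$, they define $\beta$.

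The $l$th filler is a $2$-simplex $\sigma_l$ of $\wt{M}_{j_l}$,
\[ (F'_l, F'_{l+1}) \xrightarrow{(w_l, \mathrm{id})} (F_l, F'_{l+1}) \xrightarrow{(\mathrm{id}, w_{l+1})} (F_l, F_{l+1}), \]
whose long edge is the component of $t^*w$. Let $N$ be the poset $\{n < n+1 < \cdots < \infty\}$. Let $r_l: N \to [2]$ send $m$ to $0$, $1$ or $2$ according as $m \leq l$, $m = l+1$ or $m > l+1$. Let $b_l: N \to [1]$ send $m$ to $0$ exactly when $m \leq l$.

The diagram $\sigma_l r_l: N \to \wt{M}_{j_l}$ restricts to $w_l b_l$ in level $l$ and to $w_{l+1}b_{l+1}$ in level $l+1$. These diagrams therefore glue to a diagram $N \to \wt{D}_\beta$, $m \mapsto F^{(m)}$, whose restriction to $\{n < \infty\}$ is $t^*w$. Its $l$th level is $F'_l$ for $m \leq l$ and $F_l$ for $m > l$. Each level is eventually constant, so it is a colimit diagram, and it has the stated property.
\end{proof}

\begin{thm} \label{thm:subtopos}
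The geometric morphism $e_*: \lim_{\alpha \in \Lambda} \wt{D}_\alpha \to \wt{C}$ is an embedding with image $\sX$.
\end{thm}
\begin{proof}
Let $\Gamma$ be the $\infty$-category of sections of the cocartesian fibration over $\Lambda^{\op}$ classified by $\alpha \mapsto \wt{D}_\alpha$ and the functors $t^*$. Its objects are families $\Phi = (\Phi_\alpha)$ with coherent maps $t^*\Phi_\alpha \to \Phi_\beta$. The limit $\sY = \lim_\alpha \wt{D}_\alpha$ is the full subcategory of $\Gamma$ on those families for which every adjoint map $\Phi_\alpha \to t_*\Phi_\beta$ is an equivalence. Equivalently, $\Phi \in \sY$ if and only if
\begin{equation} \label{eq:sheaf}
\Map(F,\Phi_\alpha) \xrightarrow{\ \simeq\ } \Map(t^*F,\Phi_\beta) \quad \text{for all } \beta \to \alpha \text{ and } F \in \wt{D}_\alpha .
\end{equation}
The functor $s: \wt{C} \to \Gamma$, $A \mapsto (e_\alpha^*A)$, has right adjoint $\Phi \mapsto \lim_\alpha e_{\alpha*}\Phi_\alpha$. For $\Phi \in \sY$ this is the limit of a constant diagram over a weakly contractible $\infty$-category, with value $e_*\Phi$. We show that the adjunction restricts to an equivalence between $\sX$ and $\sY$.

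\emph{Step 1: if $A \in \sX$, then $sA \in \sY$ and the unit $A \to e_*sA$ is an equivalence.} For $F \in \wt{D}_\alpha$, the space $\Map(F,e_\alpha^*A)$ is the limit of the zigzag
\[ \Map(F_n,A) \to \Map(K_{i_n}F_n,A) \leftarrow \Map(F_{n+1},A) \to \Map(K_{i_{n+1}}F_{n+1},A) \leftarrow \cdots . \]
The rightward maps are equivalences because $A \in \sX$. So the limit does not change if we discard finitely many levels or refine the approximations, which is \eqref{eq:sheaf}. If $F = e_\alpha^*P$, then all maps in the zigzag are equivalences and the limit is $\Map(P,A)$. Hence $A \simeq e_{\alpha*}e_\alpha^*A$.

Now let $\Phi \in \sY$ and $A = e_*\Phi$.

\emph{Step 2: $\Map(-,\Phi_\alpha)$ inverts every map $w$ that is a local equivalence between pointwise finite objects in all sufficiently high levels.} By \eqref{eq:sheaf}, we may pass to a tail and assume this holds in all levels. Choose $\beta$ as in Lemma \ref{lem:wave}. Each map $F^{(m)} \to F^{(m+1)}$ becomes an equivalence on a further tail, so it is inverted by $\Map(-,\Phi_\beta)$, again by \eqref{eq:sheaf}. Hence $\Map(-,\Phi_\beta)$ inverts their composite $t^*w$, and $\Map(-,\Phi_\alpha)$ inverts $w$.

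\emph{Step 3: the counit $sA \to \Phi$ is an equivalence.} Its value at an object $(m,c)$ of $D_\alpha$ is
\[ A(c) \simeq \Map(e_\alpha^*h^c, \Phi_\alpha) \to \Map(h^{(m,c)},\Phi_\alpha). \]
This is an equivalence by Step 2 and Observation \ref{obs:tower}.

\emph{Step 4: $A \in \sX$.} Applying Step 2 to constant sequences shows that $A$ is local with respect to every local equivalence between pointwise finite objects. We show that the unit $A \to LA$ is an equivalence at each $c \in C$. A square from $S^{k-1} \to *$ to $A(c) \to (LA)(c)$ is the same as a square from $P' = S^{k-1} \times h^c \to h^c = P$ to $A \to LA$. Restrict it along $\epsilon$ for any $K_i$. By Lemma \ref{lem:filler} and Definition \ref{dfn:exhaustive}(2), it has a filler after further restriction to some $K_j$. The maps $K_jP \to P$ and $K_jP' \to P'$ are local equivalences between pointwise finite objects, so both $A$ and $LA$ are local with respect to them. The original square therefore has a filler too.
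\end{proof}

\section{Existence of finite approximations}

We now show that finite approximations are plentiful after passing to a suitable filtered cover. If $\sX \subset \wt{E}$ is an embedding with inverse image $L_E$ and $u: C \to E$ is a filtered cover, then by Lemma \ref{lem:cover}(2) the functor $L = L_Eu_!$ is the inverse image of an embedding $\sX \subset \wt{C}$. We always use this embedding.

\begin{prp} \label{prp:enough}
Let $E$ be a small $\infty$-category and $\sX \subset \wt{E}$ an embedding. There is a filtered cover $u: C \to E$ by a stratified complex such that every object of $\App(C)$ receives a map from a finite approximation.
\end{prp}
\begin{proof}
Choose $\kappa$ as in Construction \ref{cnstr:cover}, large enough that every $L_Eh^e$ is $\kappa^+$-compact in $\sX$. Let $u: C \to E$ be the resulting cover. Then every $Lh^c = L_Eh^{u(c)}$ is $\kappa^+$-compact. Let $Y_{c,x}$ denote the bimodule $\Map(-,c) \times \Map(x,-)$, which corepresents evaluation at $(c,x)$. The $\kappa^+$-compact bimodules are generated by these under colimits of size at most $\kappa$. Hence, if $R$ is a $\kappa^+$-compact bimodule, the homotopy sets of its values have cardinality at most $\kappa$ and each $L(Rh^c)$ is $\kappa^+$-compact. Let $K$ be an approximation.

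\emph{Step 1: reduction to the case where $K$ is $\kappa^+$-compact.} Write $K$ as a $\kappa^+$-filtered colimit of $\kappa^+$-compact bimodules $K^a$. Fix $c$ and work in the slice $\sX_{/Lh^c}$. The objects $Z^a = L(K^ah^c)$ are $\kappa^+$-compact, and their colimit is the terminal object, which is also $\kappa^+$-compact. So for each $a$ there is a morphism $a \to b$ such that $Z^a \to Z^b$ factors through the terminal object. There are at most $\kappa$ objects $c$, so we can choose $a \to b$ to work for all of them.

Iterating gives a sequence $a_0 \to a_1 \to \cdots$. For each $c$, every map in the sequence $Z^{a_0} \to Z^{a_1} \to \cdots$ factors through the terminal object, so its colimit is terminal. Thus $\colim_m K^{a_m}$ is a $\kappa^+$-compact approximation mapping to $K$. We may replace $K$ by it.

\emph{Step 2: construction of a finite bimodule $R \to K$.} Partition the set of labels into subsets $S_0, S_1, \ldots$, each of cardinality $\kappa$. We build $\kappa^+$-compact bimodules $\emptyset = R_0 \to R_1 \to \cdots$ over $K$. Given $R_m$, consider the homotopy classes of squares
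\[ \begin{tikzcd}
S^{k-1} \ar{r} \ar{d} & R_m(c,x) \ar{d} \\
* \ar{r} & K(c,x)
\end{tikzcd} \]
for all $k \geq 0$ and all equivalence classes of objects $c,x$. There are at most $\kappa$ of them, so we may assign them distinct labels in $S_m$. For each such square $\sigma$, use Proposition \ref{prp:cover} to choose $x \to x_\sigma$ such that $x_\sigma$ has the assigned label and $u(x) \to u(x_\sigma)$ is an equivalence. Push $\sigma$ forward along $x \to x_\sigma$, and use the resulting square to attach a cell $S^{k-1} \times Y_{c,x_\sigma} \to Y_{c,x_\sigma}$ to $R_m$ over $K$. Let $R_{m+1}$ be the result of attaching all these cells, and let $R = \colim_m R_m$.

The objects $x_\sigma$, taken over all stages, are pairwise inequivalent. Hence for any $z \in C$, only finitely many of the spaces $\Map(x_\sigma,z)$ are nonempty, and these are finite. So the presheaf $R(-,z)$ is built by finitely many pushouts along maps of finite presheaves. This shows that $R$ is finite.

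\emph{Step 3: $R$ is an approximation.} It suffices to show that $u_!(Rh^c) \to u_!(Kh^c)$ is an equivalence for each $c$. By Lemma \ref{lem:cover}(1), its value at $e \in E$ is the map of filtered colimits
\[ \colim_{x \in C_e} \colim_m R_m(c,x) \to \colim_{x \in C_e} K(c,x). \]
A square from $S^{k-1} \to *$ to this map comes from a square $\sigma$ as in Step 2, for some $m$ and some $x \in C_e$. The morphism $x \to x_\sigma$ lifts to $C_e$, and $\sigma$ has a filler in $R_{m+1}(c,x_\sigma)$. So the map is an equivalence.
\end{proof}

\section{Reconstruction of \texorpdfstring{$\infty$}{infinity}-topoi}

The last two sections suffice to present a single $\infty$-topos. To compare different presentations, we must treat geometric morphisms $\sX \to \wt{A}$ that are not embeddings, and we must treat diagrams of them. Fix an $\infty$-topos $\sX$.

\subsection{Replacing geometric morphisms by embeddings}

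\begin{obs} \label{obs:lax}
Let $\sL \to \Cat$ be the cartesian fibration classified by $A \mapsto \Fun(A^{\op},\sX)$. A morphism $(A,f) \to (A',f')$ is a functor $t: A \to A'$ with a map $f \to f't^{\op}$. Write $f_!: \wt{A} \to \sX$ for the colimit-preserving extension of $f$. Under the identification $\Fun(A^{\op},\sX) \simeq \Fun^L(\wt{A},\sX)$, restriction along $t^{\op}$ is precomposition with $t_!$, and its left adjoint is precomposition with $t^*$. So $\sL \to \Cat$ is also a cocartesian fibration, classified by precomposition with the functors $t^*$.

Call $(A,f)$ \emph{flat} if $f_!$ is left exact. Call a morphism \emph{exact} if it is cocartesian, that is, if the mate $f_!t^* \to f'_!$ is an equivalence. The subcategory of flat objects and exact morphisms is the left fibration classified by $A \mapsto \Map_{\Top}(\sX,\wt{A})$. Thus a diagram in this subcategory is the same as a diagram $A_\bullet$ in $\Cat$ with a cone $\sX \to \wt{A}_\bullet$.
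\end{obs}

\begin{cnstr} \label{cnstr:comma}
Let $B^{\op} \subset \sX$ be a small dense full subcategory closed under finite limits. It defines an embedding $\sX \subset \wt{B}$, with inverse image $L_B$, by \cite[Prop.~6.1.5.2]{HTT}. Let $\sL_B \subset \sL$ be the full subcategory on those $(A,f)$ for which $f$ takes values in $B^{\op}$. For such an object write $\phi = f^{\op}: A \to B$, so that $f_! = L_B\phi_!$.

The evident functor $(\Cat)_{/B} \to \sL_B$ has a right adjoint. It sends $(A,f)$ to the comma $\infty$-category
\[ E(A) = \{ (a \in A,\ b \in B,\ \phi(a) \to b) \} \]
with its projection $\rho: E(A) \to B$. The counit is the projection $\sigma: E(A) \to A$ together with the tautological map $\phi\sigma \to \rho$. Indeed, a morphism in $\sL_B$ from $g: C \to B$ to $(A,f)$ is a functor $u: C \to A$ with a map $\phi u \to g$, and this is a functor $C \to E(A)$ over $B$.
\end{cnstr}

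\begin{lem} \label{lem:comma}
Let $(A,f) \in \sL_B$ be flat. Then $E(A)$ is flat, the associated geometric morphism $\sX \to \wt{E(A)}$ is an embedding, and $\sigma$ is exact. If $t: (A,f) \to (A',f')$ is an exact morphism in $\sL_B$, then $E(t)$ is exact.
\end{lem}
\begin{proof}
Write $E = E(A)$. The functor $\sigma$ has a left adjoint $\iota(a) = (a,\phi(a),\mathrm{id})$. So $\sigma^* \simeq \iota_!$ and $\rho_!\sigma^* \simeq \phi_!$, which shows that $\sigma$ is exact.

Since $\rho$ is a cocartesian fibration, $\rho_!$ is computed by colimits over the fibers. Colimits of spaces are universal, so for $P \in \wt{A}$ and maps $\phi_!P \to H \leftarrow H'$ in $\wt{B}$ we have
\[ \rho_!(\sigma^*P \times_{\rho^*H} \rho^*H') \simeq \phi_!P \times_H H'. \]
We deduce:
\begin{itemize}
\item[($\ast$)] If $L_B$ inverts $\phi_!P \to H$, then $L_B\rho_!(\sigma^*P \times_{\rho^*H} \rho^*H') \to L_BH'$ is an equivalence.
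\end{itemize}
For $e = (a,b,\phi(a) \to b)$, the formula for mapping spaces in a comma $\infty$-category gives, naturally in $e$,
\begin{equation} \label{eq:corep}
h^e \simeq \sigma^*h^a \times_{\rho^*h^{\phi(a)}} \rho^*h^b .
\end{equation}

To prove flatness, let $j: E \to E^+$ be the free completion under finite colimits. Let $P$, $H$, $H'$ be the left exact functors on $(E^+)^{\op}$ that extend $e \mapsto h^a$, $h^{\phi(a)}$, $h^b$. Then $j^*h^z \simeq \sigma^*P(z) \times_{\rho^*H(z)} \rho^*H'(z)$, since both sides are left exact in $z$ and they agree on $E$. Likewise $f_!P(z) \to L_BH(z)$ is an equivalence, because $f_!$ is left exact. By ($\ast$), the functor $z \mapsto L_B\rho_!j^*h^z$ is $L_BH'$, which is left exact. So $L_B\rho_!j^*$ is left exact by \cite[Prop.~6.1.5.2]{HTT}, and hence so is $L_B\rho_! \simeq L_B\rho_!j^*j_*$.

Taking $P$ and $H$ terminal in ($\ast$) gives $L_B\rho_!\rho^* \simeq L_B$. So the direct image $\rho^*|_{\sX}$ is fully faithful.

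Finally, let $t$ be exact and let $e' = (a',b',\phi'(a') \to b') \in E(A')$. Restricting \eqref{eq:corep} along $E(t)$ gives
\[ E(t)^*h^{e'} \simeq \sigma^*t^*h^{a'} \times_{\rho^*h^{\phi'(a')}} \rho^*h^{b'}. \]
The map $\phi_!t^*h^{a'} \to h^{\phi'(a')}$ occurring here is carried by $L_B$ to the mate of $t$ at $h^{a'}$, which is an equivalence. By ($\ast$), the mate of $E(t)$ is an equivalence at $h^{e'}$. Both of its sides preserve colimits, so it is an equivalence.
\end{proof}

\subsection{Presentations of diagrams}

Call a poset $Q$ \emph{up-finite} if every $Q_{>q}$ is finite. Given a diagram $E_\bullet$ indexed by such a poset, a map of diagrams $C_\bullet \to E_\bullet$ can be built by induction on the cardinality of $Q_{>q}$. The datum required at $q$ is an object $C_q$ with a map to the \emph{matching object}
\[ E_q \times_{\lim_{r>q} E_r} \lim_{r>q} C_r . \]

\begin{thm} \label{thm:diagram}
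Let $Q$ be an up-finite poset, $A_\bullet: Q \to \Cat$ a diagram, and $f: \sX \to \wt{A}_\bullet$ a cone in $\Top$. Then there are a small cofiltered $\infty$-category $\Lambda$, a diagram $D: Q \times \Lambda \to \Cx$, a natural transformation $D_{q,\alpha} \to A_q$, and an equivalence of $Q$-diagrams
\[ \sX \xrightarrow{\ \simeq\ } \lim_{\alpha \in \Lambda} \wt{D}_{\bullet,\alpha} \]
whose composite with the map to $\wt{A}_\bullet$ is $f$.
\end{thm}
\begin{proof}
\emph{Step 1: embeddings.} Regard $(A_\bullet,f)$ as a diagram in $\sL$, and choose $B$ so that it lies in $\sL_B$. By Lemma \ref{lem:comma} and Observation \ref{obs:lax}, $E_\bullet = E(A_\bullet)$ is a diagram over $B$ with a cone of embeddings $\sX \subset \wt{E}_\bullet$, and $\sigma: E_\bullet \to A_\bullet$ carries this cone to $f$.

\emph{Step 2: stratified complexes.} We construct $u_\bullet: C_\bullet \to E_\bullet$ inductively so that the map from $C_q$ to the matching object $N_q$ is a filtered cover. Suppose this has been done for all $r > q$. For an upward closed subset $S \subset Q_{>q}$, let $N(S) = E_q \times_{\lim_S E_\bullet} \lim_S C_\bullet$. If $s$ is minimal in $S$, then $N(S) \to N(S \setminus \{s\})$ is a base change of $C_s \to N_s$. Hence the maps from $N_q = N(Q_{>q})$ to
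\[ N(\emptyset) = E_q \qquad \text{and to} \qquad N(Q_{\geq r}) = E_q \times_{E_r} C_r \quad (r>q) \]
are filtered covers. In particular $\sX$ embeds in $\wt{N}_q$. Let $C_q \to N_q$ be given by Proposition \ref{prp:enough}.

Regard $C_\bullet$ as a diagram in $\sL$ through its map to $B$. By Lemma \ref{lem:cover}(2), each $C_q$ is flat and each $u_q$ is exact. For $r>q$, let $t_C$ and $t_E$ denote the transition functors from $q$ to $r$. Since $C_q \to E_q \times_{E_r} C_r$ is a filtered cover, parts (2) and (3) of Lemma \ref{lem:cover} show that $u_{q!}t_C^* \to t_E^*u_{r!}$ is an equivalence. As $t_E$ is exact, it follows that $t_C$ is exact. We thus have a cone of embeddings $\sX \subset \wt{C}_\bullet$ lifting $f$. In particular, each $t_C^*$ preserves local equivalences.

\emph{Step 3: approximations.} Let $\App(C_\bullet)$ be the full subcategory of $\Fun(Q,\Cat)_{/C_\bullet \times [1]}$ on those $M_\bullet$ for which each $M_q$ is the collage of an approximation on $C_q$. It is closed under finite limits. Let $I$ be its full subcategory on those objects for which all these approximations are finite; $I$ is essentially small. We claim:
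\begin{itemize}
\item[($\ast\ast$)] Given $M_\bullet \in \App(C_\bullet)$, $q_0 \in Q$ and a map $M'' \to M_{q_0}$ in $\App(C_{q_0})$, there is a map $M'_\bullet \to M_\bullet$ with $M'_\bullet \in I$ such that $M'_{q_0} \to M_{q_0}$ factors through $M''$.
\end{itemize}
We construct $M'_\bullet$ inductively, using the same letter for a bimodule and its collage. The matching object $N$ at $q$ has both fibers over $[1]$ equal to $C_q$. For $c \in C_q$, the map $N(c,-) \to M_q(c,-)$ is a base change of
\[ \lim_{r>q} t_r^*M'_r(t_rc,-) \to \lim_{r>q} t_r^*M_r(t_rc,-), \]
where $t_r: C_q \to C_r$ is the transition functor. This is a finite limit of local equivalences. So $N$ is an approximation, and when $q = q_0$ so is $N \times_{M_{q_0}} M''$. By the choice of $C_q$, there is a finite approximation $M'_q$ mapping to $N$, or to $N \times_{M_{q_0}} M''$ when $q=q_0$. This proves ($\ast\ast$).

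Every finite diagram in $I$ has a limit in $\App(C_\bullet)$, and this limit receives a map from an object of $I$ by the construction just given. So $I$ is cofiltered. By ($\ast\ast$), the evaluation $I \to \App(C_q)$ is an exhaustive system for every $q$.

\emph{Step 4: conclusion.} Perform Construction \ref{cnstr:tower} in $\Fun(Q,\Cat)$. This yields $\Lambda$ and a diagram $D: Q \times \Lambda \to \Cx$ over $C_\bullet$. By Theorem \ref{thm:subtopos}, each map $\lim_\alpha \wt{D}_{q,\alpha} \to \wt{C}_q$ is an embedding with image $\sX$. Embeddings are monomorphisms in $\Top$, so the cone $\sX \to \wt{C}_\bullet$ lifts uniquely to a map $\sX \to \lim_\alpha \wt{D}_{\bullet,\alpha}$, and the lift is an equivalence.
\end{proof}

\begin{cor} \label{cor:existence}
There is an inverse system $\{\Pi_i\}$ of stratified complexes, indexed by a directed set, with $\sX \simeq \lim_i \wt{\Pi}_i$. For every presentable $\infty$-category $\sE$, we have $\sX \otimes \sE \simeq \lim_i \Fun(\Pi_i,\sE)$, the limit being formed along right Kan extension.
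\end{cor}
\begin{proof}
Apply Theorem \ref{thm:diagram} with $Q = *$ and $A = *$, and reindex using \cite[Prop.~5.3.1.16]{HTT}. A limit along right adjoints is a colimit in $\mathrm{Pr}^L$ along their left adjoints \cite[\S 5.5.3]{HTT}. The second assertion follows because $- \otimes \sE$ preserves such colimits and $\wt{\Pi}_i \otimes \sE \simeq \Fun(\Pi_i,\sE)$.
\end{proof}

\begin{cor} \label{cor:classical}
Every Grothendieck topos is a cofiltered limit, along geometric morphisms induced by functors, of topoi $\Fun(A_i,\mathrm{Set})$. The ordinary categories $A_i$ can be chosen to have no nonidentity endomorphisms and only finitely many arrows into each object.
\end{cor}
\begin{proof}
Every Grothendieck topos has the form $\sX_{\leq 0} \simeq \sX \otimes \mathrm{Set}$ for an $\infty$-topos $\sX$ \cite[Prop.~6.4.5.7]{HTT}. Take $A_i$ to be a skeleton of the homotopy category of $\Pi_i$.
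\end{proof}

\subsection{Main results}

Let $\sC$ be a full subcategory with $\Cx \subset \sC \subset \Cat$, and write $\sM = \Pro(\sC)$. For $\Pi' \in \sM$ and a geometric morphism $f: \sX \to |\Pi'|$, let $\sR(f)$ be the fiber over $f$ of
\[ \sM_{/\Pi'} \to (\Top)_{/|\Pi'|}. \]
Its objects are presentations $\Pi$ of $\sX$ together with a map $\Pi \to \Pi'$ realizing $f$. For $\Pi' = *$ we have $\sR(f) = \Pres(\sX)$.

\begin{prp} \label{prp:contractible}
The $\infty$-category $\sR(f)$ is weakly contractible.
\end{prp}
\begin{proof}
Every map from a sphere to the classifying space of $\sR(f)$ is represented, after iterated barycentric subdivision, by a functor from a finite poset. It therefore suffices to connect every functor $S \to \sR(f)$, for $S$ a finite poset, to a constant functor by a zigzag of natural transformations. The case $S = \emptyset$ of the argument will show that $\sR(f)$ is nonempty.

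Such a functor is a diagram $\Pi_\bullet: S^{\rhd} \to \sM$ with a cone $\sX \to |\Pi_\bullet|$, where the cone is an equivalence at each $s \in S$ and is $f: \sX \to |\Pi'|$ at the cone point $\infty$. By \cite[Prop.~5.3.5.15]{HTT}, $\Pi_\bullet$ is the limit in $\sM$ of a diagram $A: S^{\rhd} \times J \to \sC$ with $J$ cofiltered. We may take $J$ to be the opposite of a directed set \cite[Prop.~5.3.1.16]{HTT}. Replacing this directed set by the poset of its finite subsets that have a largest element, we may assume that $J$ is up-finite.

Apply Theorem \ref{thm:diagram} to $Q = S^{\rhd} \times J$ and the induced cone $\sX \to \wt{A}_\bullet$. For $s \in S^{\rhd}$, let $\Delta_s$ be the pro-object $\{ D_{(s,j),\alpha} \}$ indexed by $J \times \Lambda$. We obtain a map $\Delta_\bullet \to \Pi_\bullet$ of $S^{\rhd}$-diagrams in $\sM$, and an equivalence $|\Delta_\bullet| \simeq \lim_J \sX \simeq \sX$ compatible with the given cone. Every $\Delta_s$, including $\Delta_\infty$, is thus an object of $\sR(f)$. The required zigzag is
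\[ \Pi_\bullet|_S \leftarrow \Delta_\bullet|_S \to \Delta_\infty . \qedhere \]
\end{proof}

\begin{thm} \label{thm:main}
The assertions of Theorem \ref{thmB} hold.
\end{thm}
\begin{proof}
(1) Let $\Fun([n],\sM)^W \subset \Fun([n],\sM)$ be the wide subcategory of objectwise weak equivalences. By \cite[Thm.~3.8]{MG}, the complete Segal space of $\sM[W^{-1}]$ is the completion of the simplicial space of classifying spaces of the $\Fun([n],\sM)^W$. It is therefore enough to show that each functor
\[ \Fun([n],\sM)^W \to \Map([n],\Top) \]
is a weak homotopy equivalence. The target is an $\infty$-groupoid, so we need only show that the fiber $\sM_\tau$ over each $\tau = (\sX_0 \to \cdots \to \sX_n)$ is weakly contractible.

For $n = 0$ the fiber is $\Pres(\sX_0)$, and Proposition \ref{prp:contractible} applies. For $n>0$, let $\tau'$ be obtained from $\tau$ by omitting $\sX_0$. The restriction $\sM_\tau \to \sM_{\tau'}$ is a cocartesian fibration, whose cocartesian edges are the morphisms that are equivalences at $0$. Its fiber over $\Pi_1 \to \cdots \to \Pi_n$ is $\sR(\sX_0 \to |\Pi_1|)$, which is weakly contractible. So the restriction is a weak homotopy equivalence, and we conclude by induction on $n$.

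(2) The first assertion is a case of Proposition \ref{prp:contractible}. The colimit in the second is the classifying space of $\Pres(\sX) \times_{\sM} \sM_{/\Pi'}$. This $\infty$-category maps to the space $\Map_{\Top}(\sX,|\Pi'|)$ with fibers $\sR(f)$, which are weakly contractible.

(3) Write $\mathrm{Sh}_{\sX}$ for the stratified shape of $\sX$. Applying (2) to constant pro-objects gives
\[ \mathrm{Sh}_{\sY} \simeq \colim_{\Pi \in \Pres(\sY)^{\op}} \Map_{\sM}(\Pi,-) \]
as functors on $\sC$. For $\Pi = \{\Pi_i\}$, the Yoneda lemma gives
\[ \Nat(\Map_{\sM}(\Pi,-),\mathrm{Sh}_{\sX}) \simeq \lim_i \Map_{\Top}(\sX,\wt{\Pi}_i) \simeq \Map_{\Top}(\sX,|\Pi|). \]
Consequently, the natural map $\Map_{\Top}(\sX,\sY) \to \Nat(\mathrm{Sh}_{\sY},\mathrm{Sh}_{\sX})$ is identified with the diagonal
\[ \Map_{\Top}(\sX,\sY) \to \lim_{\Pres(\sY)} \Map_{\Top}(\sX,\sY). \]
This is an equivalence because $\Pres(\sY)$ is weakly contractible.
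\end{proof}

\end{document}
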